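\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}

\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title[Odd Atkin-Lehner Quotients]
{Odd Atkin-Lehner Quotients of Shimura Curves without
$p$-adic Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura curves, Atkin-Lehner quotients, odd jacobians,
fields of moduli}
\subjclass{11G18, 11G15, 14G35, 14H40}

\begin{abstract}
Jordan and Livn\'e proved that an infinite family of Atkin-Lehner
quotients of Shimura curves have odd jacobians in the sense of Poonen
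and Stoll. We give a short proof that uses no $p$-adic uniformization
and no integral model of the curves. All the finite places are treated
by comparing the Galois actions on the tangent space of an abelian
surface and on one of its subgroups of order $p^2$.
\end{abstract}
\maketitle

Poonen and Stoll \cite{PSt} divide the jacobians over $\bbQ$ into even
and odd ones. When the Shafarevich-Tate group is finite, its order is a
square in the first case and twice a square in the second. Call a place
$v$ \emph{deficient} for a curve of genus $g$ if the curve has no
$\bbQ_v$-rational divisor of degree $g-1$. Their criterion
\cite[Sect.~8]{PSt} says that the jacobian is odd exactly when the
number of deficient places is odd.

Let $V_B/\bbQ$ be the Shimura curve attached to a maximal order in the
indefinite quaternion algebra $B$ of discriminant $pq$, and let $w_p$ be
its Atkin-Lehner involution at $p$. Jordan and Livn\'e \cite{JL3}
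applied the criterion to $V_B/w_p$. Their proof rests on the
\v{C}erednik-Drinfeld uniformization at both $p$ and $q$, on a case
analysis of the dual graph of the bad fiber and its edge lengths, and on
their earlier local results \cite{JL1}, \cite{JL2}. Bad reduction also
underlies Ogg's results on local points of Atkin-Lehner quotients
\cite{Ogg2}, Stankewicz's new proof \cite{St} of the criterion in
\cite{JL1} for $\bbQ_p$-points, and Papikian's function field analogue
\cite{Pa}. For further work on odd quotients see \cite{Ba}.

The proof below stays in characteristic zero. About $V_B$ it uses only
the moduli interpretation and the classical formulas for the genus and
for the number of CM points. One identity in the field with $p^2$
elements replaces the study of the bad fibers: it excludes points of odd
degree at $q$, and it produces them at every other prime. We will prove
the following:

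\begin{theorem}
\label{main}
Let $p\equiv 5\bmod 8$ and $q\equiv 1\bmod 4$ be primes with
$\leg{p}{q}=-1$, and let $B$ be the indefinite quaternion algebra over
$\bbQ$ of discriminant $pq$. Then $V_B/w_p$ has odd jacobian over $\bbQ$.
\end{theorem}

The main theorem of \cite{JL3} is the case $p\equiv q\equiv 2\bmod 3$.
The slightly wider statement is also within reach of the method of
\cite{JL3}; our contribution is the proof. We keep the plan of
\cite{JL3}, which is to show that the genus is even and that $q$ is the
only deficient place, and we compute the genus in the same way. The
existence of real points is due to Ogg \cite{Ogg1}. The fact that a field
of definition of a quaternionic surface must split $B$, and the character
of its canonical subgroup of order $p^2$, are taken from Jordan
\cite{Jo}. Versions of these tools for fields of moduli and Atkin-Lehner
quotients appear in \cite[Sect.~4]{BFGR} and \cite{RV}. Rotger,
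Skorobogatov and Yafaev \cite[Sect.~4]{RSY} used CM points to find
divisors of odd degree on other quotients. The fields of definition of CM
points are known in general \cite[Sect.~5]{GR}, but we prove directly
the little that we need.

\section{Divisors of odd degree over local fields}

In this section $p\equiv q\equiv 1\bmod 4$ are primes with
$\leg{p}{q}=\leg{q}{p}=-1$, and $X=V_B/w_p$. The Hilbert symbol
$(p,q)_v$ is $-1$ just for $v=p,q$, so $B$ has generators $\pi$, $j$ with
$$
\pi^2=p,\qquad j^2=q,\qquad \pi j=-j\pi .
$$
Choose a maximal order $\cO$ containing $\pi$ and $j$. It is normalized
by $\pi$, since $\pi$ is a unit away from $p$ and $B\otimes\bbQ_p$ has
only one maximal order. We use three standard facts. For the first two
see \cite{Sh}, \cite[Ch.~43]{Vo} and \cite{Ogg1}; for the third, which is
Gauss's genus theory, see \cite[Sects.~3 and 6]{Cox}. Here $\Delta$ is
the discriminant of an imaginary quadratic field, with class group $\Cl$
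of order $h(\Delta)$.

\begin{itemize}
\item[(a)] For a field $K$ of characteristic $0$, the Galois set
$V_B(\ov K)$ is the set of isomorphism classes of abelian surfaces
$A/\ov K$ with an action of $\cO$. The involution $w_p$ keeps $A$ and
composes the action with conjugation by $\pi$. Every two-dimensional
complex torus with an action of $\cO$ is an abelian surface.

\item[(b)] The set $\CM(\Delta)$ of points where $\End_\cO(A)$ is the
quadratic order of discriminant $\Delta$ has
$$
n(\Delta)=h(\Delta)\Bigl(1-\leg{\Delta}{p}\Bigr)
\Bigl(1-\leg{\Delta}{q}\Bigr)
$$
elements. The fixed points of $w_p$ form the set $\CM(-4p)$, and
$\Aut_\cO(A)=\{\pm1\}$ outside $\CM(-3)\cup\CM(-4)$.

\item[(c)] If $\Delta$ has $t$ prime factors, then $\Cl/\Cl^2$ has order
$2^{t-1}$. An ideal whose norm is a quadratic nonresidue modulo an odd
prime factor of $\Delta$ is not a square in $\Cl$.
\end{itemize}

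\begin{theorem}
\label{local}
{\rm 1.}\hspace*{1em}$X$ has a real point.\\
{\rm 2.}\hspace*{1em}For every prime $\ell\neq q$, $X$ has a
$\bbQ_\ell$-rational divisor of odd degree.\\
{\rm 3.}\hspace*{1em}If $K/\bbQ_q$ is finite and $X(K)\neq\emptyset$,
then $[K:\bbQ_q]$ is even.
\end{theorem}

\begin{proof}
Give the torus $A=(B\otimes\bbR)/\cO$ the complex structure defined by
right multiplication by $\pi j/\sqrt{pq}$, and let $\cO$ act on the left.
Conjugation by $\pi$ is an antiholomorphic automorphism of $A$. It
identifies the complex conjugate of the point $A$ of $V_B$ with $w_p(A)$,
which proves part 1.

\medskip
Parts 2 and 3 rest on the following construction. Let $K$ be a field of
characteristic $0$, let $x\in X(K)$, and let $A/\ov K$ represent a point
of $V_B$ above $x$. A \emph{semilinear automorphism} of $A$ is a pair
consisting of $\sigma\in\Gal(\ov K/K)$ and an isomorphism of abelian
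surfaces $f:{}^\sigma\! A\to A$. It acts on $\ov K$ by $\sigma$ and on
points by $P\mapsto f({}^\sigma\! P)$. Let $G$ be the group of semilinear
automorphisms $\gamma$ such that, for some $e=e(\gamma)\in\{0,1\}$,
\begin{equation}
\label{group}
\gamma b\gamma^{-1}=\pi^{e}b\pi^{-e}\qquad\text{for all } b\in\cO .
\end{equation}
By (a), the rationality of $x$ says that $G\to\Gal(\ov K/K)$ is
surjective. The group $G$ acts semilinearly on the tangent space $T$ of
$A$ at the origin. It commutes with $\pi$, so it also acts on
$C=\ker\pi\subset A[p]$.

The group $C$ has order $p^2$ and is stable under $j$. Hence it is a line
over the field $\bbF=\bbF_p[j]$ with $p^2$ elements, and we identify it
with $\bbF$. An additive bijection $s$ of $C$ with $sj=(-1)^{e(s)}js$,
where $e(s)\in\{0,1\}$, has the form $z\mapsto s(1)z^{p^{e(s)}}$. For
such $s$ put
$$
\alpha(s)=s(1)^{(p+1)/2}\in\bbF^\times,\qquad
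\eta(s)=\leg{\det s}{p},
$$
the determinant being taken over $\bbF_p$. Then $\alpha(s)^2$ is the norm
of $s(1)$, which is $\pm\det s$. As $(p-1)/2$ is even, this gives
$\alpha(s)^{p}=\eta(s)\alpha(s)$. Since
$(st)(1)=s(1)\,t(1)^{p^{e(s)}}$ and $(p+1)/2$ is odd, we obtain
\begin{equation}
\label{key}
\alpha(st)=\eta(t)^{e(s)}\alpha(s)\alpha(t),\qquad
\alpha(-s)=-\alpha(s).
\end{equation}

This applies to the elements $\gamma\in G$. Let $\chi$ be the cyclotomic
character modulo $p$. The determinant of $\gamma$ on $A[p]$ is
$\chi(\gamma)^2$, because $\bigwedge^4A[p]$ is dual to
$H^4_{\text{\'et}}(A,\bbF_p)$ and so is canonically $\mu_p^{\otimes2}$.
The $G$-equivariant exact sequence
$0\to C\to A[p]\xrightarrow{\pi}C\to0$ then shows that the determinant
of $\gamma$ on $C$ is $\pm\chi(\gamma)$. Since $\bbQ(\sqrt p)$ is the
quadratic subfield of $\bbQ(\mu_p)$, it follows that
\begin{equation}
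\label{cyclo}
\alpha(\gamma)^2=\pm\chi(\gamma),\qquad
\gamma(\sqrt p)=\eta(\gamma)\sqrt p\qquad(\gamma\in G).
\end{equation}

\medskip
For part 2, choose by Dirichlet's theorem a prime
$r\equiv-q\bmod 8p\ell$. Then $-qr$ is a square in $\bbQ_\ell$, and
$\Delta=-pqr$ is a fundamental discriminant. The ideals of norm $p$, $q$,
$r$ in $\bbQ(\sqrt\Delta)$ have principal squares and principal product.
None of them is a square in $\Cl$, because
$\leg{p}{q}=\leg{q}{p}=\leg{r}{p}=-1$. By (c) they generate a four-group
that maps isomorphically onto $\Cl/\Cl^2$, and which is therefore the
Sylow $2$-subgroup of $\Cl$. By (b), the image of $\CM(\Delta)$ in
$X(\ov\bbQ)$ is a Galois-stable set of $h(\Delta)/2\equiv2\bmod4$ points.
So it contains a point $x$ for which the degree of $K=\bbQ(x)$ is not
divisible by $4$. It suffices to show that $\sqrt{-qr}\in K$. Indeed, the
conjugates of $x$ over $\bbQ(\sqrt{-qr})\subset\bbQ_\ell$ then form a
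divisor of odd degree.

Apply the construction to $x$, and take $\phi\in\End_\cO(A)$ with
$\phi^2=\Delta$. On $C$ it acts as an element of $\bbF$ with square zero,
so it kills $C$. Thus $\psi=\phi\pi^{-1}$ is an endomorphism of $A$. It
commutes with $\pi$, anticommutes with $j$, and has square $-qr$. Hence
it acts on $C$ with determinant $\pm qr=\mp q^2$, and we have
$e(\psi)=1$ and $\eta(\psi)=1$. On $T$ the endomorphism $\phi$ commutes
with $B\otimes\ov K=\End(T)$, so it is a scalar $\sqrt\Delta$.

Now let $\gamma\in G$ and write
$\gamma(\sqrt\Delta)=\varepsilon\sqrt\Delta$. Since $\End(A)$ acts
faithfully on $T$, we get $\gamma\phi=\varepsilon\phi\gamma$, and hence
$\gamma\psi=\varepsilon\psi\gamma$. Applying $\alpha$ and using
(\ref{key}) gives
$$
\alpha(\gamma)\alpha(\psi)
=\varepsilon\,\eta(\gamma)\,\alpha(\psi)\alpha(\gamma).
$$
So $\varepsilon=\eta(\gamma)$, and by (\ref{cyclo}) $\gamma$ fixes
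$\sqrt\Delta/\sqrt p=\sqrt{-qr}$. As $G$ maps onto $\Gal(\ov K/K)$, this
proves part 2.

\medskip
For part 3 we show that $K$ splits $B$. This is enough, because $B$ is
ramified at $q$. The set $X(K)$ is infinite by the implicit function
theorem, so we may choose $x\in X(K)$ outside the images of $\CM(-3)$,
$\CM(-4)$ and $\CM(-4p)$. By (b) we then have
$G/\{\pm1\}=\Gal(\ov K/K)$.

The character $\chi$ is unramified over $K$. It is therefore the square
of an unramified character $\kappa:\Gal(\ov K/K)\to\bbF^\times$: send
Frobenius to a square root of its image under $\chi$. By (\ref{cyclo}),
the function $\beta=\alpha/\kappa$ on $G$ takes values in the fourth
roots of unity of $\bbF$. Since $q\equiv1\bmod4$, we can identify this
group with the group of fourth roots of unity of $K$. Then $\beta$ is
$K$-valued and still satisfies (\ref{key}).

Let $u$ be the operator $\pi/\sqrt p$ on $T$. We have $u^2=1$, and
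$u\delta=\eta(\delta)\delta u$ for $\delta\in G$ by (\ref{cyclo}). Define
semilinear operators on $T$ by
$$
\gamma^*=\beta(\gamma)\,\gamma\,u^{e(\gamma)}\qquad(\gamma\in G).
$$
They commute with $B$, by (\ref{group}) and because $\pi^2$ is central.
By (\ref{key}) they satisfy $(-1)^*=1$ and
$$
\gamma^*\delta^*
=\beta(\gamma)\beta(\delta)\,\eta(\delta)^{e(\gamma)}\,
\gamma\delta\,u^{e(\gamma)+e(\delta)}=(\gamma\delta)^* .
$$
We thus have a semilinear action of $\Gal(\ov K/K)$ on $T$ that commutes
with $B$. It is continuous: over a finite extension where $A$, its
$\cO$-action and the points of $C$ are defined and $\kappa$ is trivial,
it is the usual Galois action. By Hilbert's Theorem 90 the invariants
form a two-dimensional $K$-vector space. The algebra $B\otimes K$ acts on
this space, so it is a matrix algebra. This proves part 3.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume now that $p\equiv5\bmod8$, and let $g$ be the genus of $X$.
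Eichler's genus formula (see \cite{Ogg1}) reads
$$
12\,(g(V_B)-1)=(p-1)(q-1)-3n(-4)-4n(-3).
$$
By (b) we have $n(-4)=0$ and $n(-3)\in\{0,4\}$. So the right side is
divisible by $16$, and $4$ divides $g(V_B)-1$. The involution $w_p$ has
$n(-4p)=2h(-4p)$ fixed points, so the Riemann-Hurwitz formula gives
$$
g(V_B)-1=2(g-1)+h(-4p).
$$
As $\leg{2}{p}=-1$, fact (c) shows that the ideal of norm $2$ in
$\bbQ(\sqrt{-p})$ generates $\Cl/\Cl^2$, a group of order $2$. The square
of this ideal is principal, so $h(-4p)\equiv2\bmod4$. Hence $g-1$ is odd.

By part 3 of Theorem \ref{local}, every $\bbQ_q$-rational divisor on $X$
has even degree, so $q$ is deficient. At any other place $v$, parts 1 and
2 give a $\bbQ_v$-rational divisor of some odd degree $m$. Since
$\gcd(m,2g-2)$ divides $g-1$, an integral combination of this divisor and
a canonical divisor has degree $g-1$. Thus $q$ is the only deficient
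place, and the jacobian of $X$ is odd by the criterion of Poonen and
Stoll. \qed

\end{document}
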